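\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,times}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{LemC}{Lemma C}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{Improving the Burgess bound away from the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound character sums over an arbitrary interval of length $N$. For every
nonprincipal character modulo $q$ we obtain the bound $(qN)^{1/4}q^{\epsilon}$,
which lowers Burgess' exponent $3/16$ to $1/6$. For almost all primes $p$ we show
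that every nonprincipal character has a small amount of cancellation in every
interval of length $p^\epsilon$. The proofs use the recently established zero-free
half-planes for Dirichlet $L$-functions, together with P\'olya's Fourier expansion
for the first result and the distribution of very smooth numbers for the second.
\end{abstract}

\maketitle

\section{Introduction}

For a nonprincipal Dirichlet character $\chi \md q$ and integers $M$ and
$N \geq 1$, write
\[
S_\chi(M,N) := \sum_{M < n \leq M+N} \chi(n).
\]
The two classical estimates for this sum are both uniform in $M$. P\'olya and
Vinogradov proved that
\begin{equation}\tag{$*$}\label{eq:PV}
S_\chi(M,N) \ll \sqrt q \log q ,
\end{equation}
and Burgess \cite{Bur2,Bur3} proved that
\begin{equation}\tag{$\dag$}\label{eq:Burgess}
S_\chi(M,N) \ll_{r,\e} N^{1-1/r} q^{(r+1)/(4r^2)+\e}
\end{equation}
for $r \leq 3$, and for every positive integer $r$ if $q$ is cubefree. The choice
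$r=2$ gives $N^{1/2}q^{3/16+\e}$, and large $r$ gives cancellation for
$N > q^{1/4+\e}$. More is known for moduli without large prime factors
\cite{Chang}, but for prime moduli the later refinements of \eqref{eq:Burgess},
most recently \cite{KPT}, affect only the factor $q^\e$. One expects that
\begin{equation}\tag{$\ddag$}\label{eq:Conj}
S_\chi(M,N) = o(N) \qquad \text{for all } M \text{ and all } N > q^\e .
\end{equation}

Fromm and Goldmakher \cite{FG} showed that a bound $o(\sqrt q\log q)$ in
\eqref{eq:PV} for even quadratic characters would imply the case $M=0$ of
\eqref{eq:Conj} for odd quadratic characters of prime conductor. Their theorem was
quantified by Mangerel \cite{Man} and turned into an equivalence by Granville and
Mangerel \cite{GM}. The case $M=0$ has since been settled. In 2026 OpenAI
\cite{OAI} proved that no Dirichlet $L$-function vanishes in
$\operatorname{Re} s > 7/8$, and a construction of Alp\"oge, shortened by Sernau
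and written up by Liu \cite[Theorem 1.1]{Liu}, then gave the same in
$\operatorname{Re} s > 1/2$, which is GRH. By work of Granville and Soundararajan
\cite{GS} it follows that $S_\chi(0,N)=o(N)$ once $\log N/\log\log q \to \infty$,
and this range is optimal. (See \cite{DZZ} for recent work on these sums.)

What remains is the uniformity in $M$. Here the direct consequence of GRH is
$S_\chi(M,N) \ll (|M|+N)^{1/2}q^\e$, which for a typical $M$ is no better than
\eqref{eq:PV}. In this note we prove two bounds which hold in every interval. The
first applies to all characters. As usual, $\|\cdot\|$ is the distance to the
nearest integer.

\begin{ThmA}
Let $\chi \md q$ be primitive and nonprincipal, and let $1 \leq N \leq q$. For all
integers $M$ and $b \geq 1$,
\begin{equation}\label{eq:Refined}
S_\chi(M,N) \ll_\e q^\e \Big( bN + q \Big\| \frac{bM}{q} \Big\| \Big)^{1/2}.
\end{equation}
Consequently, for every nonprincipal $\chi \md q$ and all $M$ and $N$,
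\begin{equation}\label{eq:Uniform}
S_\chi(M,N) \ll_\e (qN)^{1/4} q^{\e}
\qquad\text{and}\qquad
S_\chi(M,N) \ll_\e N^{1/2} q^{1/6+\e}.
\end{equation}
\end{ThmA}

\noindent
The case $M=0$, $b=1$ is the familiar consequence of GRH, and contains the
conclusion of Fromm and Goldmakher. More generally, \eqref{eq:Refined} gives
\eqref{eq:Conj} with a power saving whenever $bN+q\|bM/q\| \leq N^{2-\e}$ for some
$b$. For arbitrary $M$ and $N=q^\theta$, the first bound in \eqref{eq:Uniform}
saves a power of $q$ over \eqref{eq:PV} if $\theta<1$, and over \eqref{eq:Burgess}
with $r \geq 2$ if $\theta > \frac{r^2-r-1}{r(3r-4)}$. It therefore beats all of
these bounds for $19/55<\theta<1$. For cubefree $q$, using \eqref{eq:Burgess} with
$r=5$ when $\theta \leq 19/55$ lowers the exponent $1/6$ further to $9/55$. Given
GRH the proof is short: we insert into P\'olya's expansion an estimate modelled on
that of Baker and Harman \cite{BH} for the M\"obius function.

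For general $M$, Theorem A is trivial when $N<q^{1/3}$. Our second result reaches
the length $q^\e$, at the cost of a sparse set of moduli and a much smaller saving.

\begin{ThmB}
Fix $0<\e<1$. For all but $O_\e(Q^{1-\e/2})$ primes $p \leq Q$, every nonprincipal
character $\chi \md p$ satisfies
\[
|S_\chi(M,N)| \leq \Big( 1 - \frac{1}{(\log p)^{5000/\e}} \Big) N
\qquad \text{for all } M \text{ and all } N \geq p^\e .
\]
\end{ThmB}

\noindent
The order of $\chi$ is unrestricted, and both $\chi$ and the interval may depend on
$p$. In the averaged results of Konyagin and Shparlinski \cite{KS} and of Munsch,
Shparlinski, Sun and Xiao \cite{MSSX} on the Legendre symbol, the interval is
chosen first and the exceptional primes depend on it. Theorem B needs only the
half-plane of \cite{OAI}, and we have not optimized its constants.

The idea is as follows. If many primes had a bad interval, then a typical short
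interval of \emph{integers} would reduce into the bad interval for many primes at
once. Products of the corresponding characters are still nearly constant there. By
the pigeonhole principle, many of these products nearly agree at all very small
primes. If the interval contains $\ell s$, with $\ell$ prime and $s$ very smooth,
they must then nearly agree at $\ell$ too, up to constant factors. Distinct
characters cannot do this for many $\ell$. To find the numbers $\ell s$ we use the
following lemma, in which an integer is called $y$-smooth if none of its prime
factors exceeds $y$.

\begin{LemC}
Fix $0<c<1$, let $T$ be sufficiently large, and set $y := (\log T)^{100/c}$. There
are a real number $h \in [1,T^c]$ and a set $\cS \subset (hT,2hT]$ of $y$-smooth
integers such that $|\cS| \geq T/y^2$ and distinct elements of $\cS$ differ by at
least $h$.
\end{LemC}

\noindent
We prove this by the Dirichlet polynomial method familiar from work on smooth
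numbers in short intervals, such as \cite{Mat,Sound}. The use of smooth numbers to
control characters for almost all primes goes back to Linnik \cite{Lin}, and
multiplicative relations among the smooth numbers in a short interval were
exploited in \cite{BPZ}.

Neither theorem proves \eqref{eq:Conj}. In particular, we do not obtain
$S_\chi(M,N)=o(N)$ uniformly in $M$ for any $N<p^{1/4}$, even for almost all primes
$p$. It would already be interesting to replace the power of $\log p$ in Theorem B
by a constant.

\section{Proofs}

Throughout, $\ell$ denotes a prime and $e(x) := e^{2\pi i x}$. The zero-free
half-planes enter through two standard estimates for a character $\psi \md k$, both
uniform in $t \in \mathbb R$. GRH implies the Lindel\"of bound
\cite[Corollary 5.20]{IK}, and hence by Perron's formula
\begin{equation}\label{eq:GLH}
\sum_{n \leq x} \psi(n) n^{it} \ll_\e x^{1/2} \big(kx(1+|t|)\big)^\e
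\qquad (x \geq 1,\ \psi \text{ nonprincipal}).
\end{equation}
The absence of zeros in $\operatorname{Re} s>7/8$ and the explicit formula give
\begin{equation}\label{eq:Primes}
\sum_{\ell \leq x} \psi(\ell)\ell^{it} \log \ell
= \delta_\psi \frac{x^{1+it}}{1+it}
+ O\Big( x^{7/8} \log^2 \big(kx(2+|t|)\big) \Big) \qquad (x \geq 2),
\end{equation}
where $\delta_\psi$ is $1$ if $\psi$ is principal and $0$ otherwise. Theorem A uses
only \eqref{eq:GLH}, and Theorem B only \eqref{eq:Primes}.

We begin with the analogue for characters of the estimate of Baker and Harman.

\begin{lemma}\label{lem:Twist}
Let $\chi \md q$ be primitive. Suppose that $\alpha = a/b+\beta$, where
$a,b \in \Z$, $1 \leq b<q$ and $|\beta| \leq 2$. Then for $1 \leq L \leq q$,
\[
\sum_{n \leq L} \chi(n) e(n\alpha) \ll_\e q^\e \big( bL + bL^2|\beta| \big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $\e<1/4$. Fix a smooth compactly supported function $W$ which equals
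$1$ on $[-\log 2,0]$. Given $x \geq 1$ and $\gamma \in \mathbb R$, put
$g(u) := W(u)e(\gamma x e^u)$ and $\Theta := 1+x|\gamma|$, and write
$g(u)=\int \widehat g(t) e^{itu}\,dt$. Since $\|g\|_2 \ll 1$ and
$\|g'\|_2 \ll \Theta$, Cauchy--Schwarz and Plancherel give
\[
\int |\widehat g(t)| (1+|t|)^\e \, dt
\leq \bigg( \int |\widehat g(t)|^2 \Big(1+\frac{t^2}{\Theta^2}\Big) dt \bigg)^{1/2}
\bigg( \int \frac{(1+|t|)^{2\e}}{1+t^2/\Theta^2}\, dt \bigg)^{1/2}
\ll \Theta^{1/2+\e}.
\]
For $x/2<n \leq x$ we have $e(\gamma n)=\int \widehat g(t)(n/x)^{it}\,dt$. Applying
\eqref{eq:GLH} under the integral and summing over dyadic ranges, we find that
\begin{equation}\label{eq:Arch}
\sum_{n \leq x} \psi(n) e(\gamma n)
\ll_\e (kx)^\e x^{1/2} (1+x|\gamma|)^{1/2+\e}
\end{equation}
for every nonprincipal $\psi \md k$.

Now split the sum in the lemma according to $d=(n,b)$, and write $n=dm$ with
$(m,b/d)=1$. By Parseval's identity,
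\[
\mathbf 1_{(m,b/d)=1}\, e\Big(\frac{am}{b/d}\Big)
= \sum_{\psi \md{b/d}} c_\psi \psi(m)
\qquad\text{with}\qquad \sum_\psi |c_\psi|^2=1,
\]
so that $\sum_\psi |c_\psi| \leq (b/d)^{1/2}$. Each $\chi\psi$ is nonprincipal,
because $\chi$ has conductor $q>b$, and has modulus at most $q^2$. Thus
\eqref{eq:Arch}, with $x=L/d$ and $\gamma=d\beta$, shows that our sum is
\[
\ll_\e q^{4\e} \sum_{d \mid b} \Big(\frac bd\Big)^{1/2} \Big(\frac Ld\Big)^{1/2}
(1+L|\beta|)^{1/2}
\ll_\e q^{5\e} \big( bL + bL^2|\beta| \big)^{1/2}.
\]
Replacing $\e$ by $\e/5$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $b \geq q$ then \eqref{eq:Refined} follows from \eqref{eq:PV}, so suppose $b<q$.
P\'olya's expansion \cite[\S 9.4]{MV} gives
\begin{equation}\label{eq:Polya}
S_\chi(M,N) = \frac{\tau(\chi)}{2\pi i} \sum_{1 \leq |n| \leq q}
\overline\chi(n)\, e\Big(-\frac{nM}{q}\Big) \frac{1-e(-nN/q)}{n} + O(\log q),
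\end{equation}
where $|\tau(\chi)|=\sqrt q$. We treat the terms with $n>0$; the others differ only
in signs. Let
\[
E(L,\alpha) := \sum_{n \leq L} \overline\chi(n)e(-n\alpha), \qquad
L_0 := \frac qN, \qquad
D := \frac{bN}{q} + \Big\|\frac{bM}{q}\Big\| .
\]
If $a$ is an integer nearest to $bM/q$, then both $\alpha=M/q$ and $\alpha=(M+N)/q$
satisfy $|\alpha-a/b| \leq D/b \leq 2$. Since also $b \leq DL_0$,
Lemma~\ref{lem:Twist} shows that for these two values of $\alpha$,
\begin{equation}\label{eq:E}
E(L,\alpha) \ll_\e q^\e D^{1/2} \max(L,L_0) \qquad (1 \leq L \leq q).
\end{equation}

For $0<u \leq L_0$ the function $(1-e(-u/L_0))/u$ is $O(L_0^{-1})$ and has
derivative $O(L_0^{-2})$. By partial summation and \eqref{eq:E}, the terms
$n \leq L_0$ contribute $O_\e(q^\e D^{1/2})$ to the sum in \eqref{eq:Polya}. The
remaining terms form the difference of the two sums
$\sum_{L_0<n \leq q} \overline\chi(n)e(-n\alpha)/n$. Each of these is
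$O_\e(q^\e D^{1/2}\log q)$, again by partial summation and \eqref{eq:E}. Hence
$S_\chi(M,N) \ll_\e q^{2\e}(qD)^{1/2}$, which proves \eqref{eq:Refined}.

Dirichlet's approximation theorem supplies a positive integer $b \leq (q/N)^{1/2}$
with $\|bM/q\| \leq (N/q)^{1/2}$. This gives the first bound in \eqref{eq:Uniform}
for primitive $\chi$ and $N \leq q$, and then for all $N$ since complete periods
contribute nothing. If $\chi$ is induced by the primitive character $\chi^*$, then
\[
S_\chi(M,N) = \sum_{d \mid q} \mu(d)\chi^*(d)
\sum_{M/d<n \leq (M+N)/d} \chi^*(n).
\]
There are $O_\e(q^\e)$ inner sums, each with at most $N$ terms, so the first bound
holds in general. Combining it with the trivial bound gives
$S_\chi(M,N) \ll_\e N^{1/3}\big((qN)^{1/4}q^\e\big)^{2/3}$, which yields the second.
\end{proof}

\noindent
Next we deduce Theorem B from Lemma C, whose proof is left to the end.

\begin{proof}[Proof of Theorem B]
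Let $P$ be large in terms of $\e$, and let $\cP$ be the set of primes
$p \in (P,2P]$ for which the conclusion fails. It suffices to show that
$|\cP|<P^{1-\e/2}$, so suppose otherwise.

Apply Lemma C with $T=P^4$ and $c=\e/16$. This produces a number
$h \leq P^{\e/4}$ and a set $\cS$ of $y$-smooth integers, where
$y=(4\log P)^{1600/\e}$. Put
\[
\kappa := y^{-3}, \qquad z := y^{56}, \qquad K := \lfloor P^\e/2 \rfloor, \qquad
H := \lfloor zh \rfloor, \qquad X := \lceil 4zhT \rceil .
\]
Note that $y$, $z$ and $1/\kappa$ are all $P^{o(1)}$, that
$H \leq P^{\e/4+o(1)} \leq K$, and that $X \geq P^4$.

For $p \in \cP$ we have $(\log p)^{-5000/\e} \leq \kappa$. So there are a
nonprincipal $\chi_p \md p$ and an interval of length $N \geq 2K$ over which the
sum of $\chi_p$ has absolute value greater than $(1-\kappa)N$. Let $\omega_p$ be
this sum divided by its absolute value. Then the sum of $|\chi_p(n)-\omega_p|^2$
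over the interval is at most $2\kappa N$. The interval contains at least $N/(4K)$
disjoint blocks of length $2K$, and one of them, say $(M_p,M_p+2K]$, contributes at
most $8\kappa K$. By Cauchy--Schwarz,
\begin{equation}\label{eq:Block}
\sum_{M_p<n \leq M_p+2K} |\chi_p(n)-\omega_p| \leq 4\sqrt\kappa\, K .
\end{equation}

\medskip
\noindent\emph{Step 1: most short intervals are bad for many primes.}
For an integer $x$, let $\cP_x$ be the set of $p \in \cP$ such that
$x \equiv M_p+i \md p$ for some $0 \leq i<K$. Define
\[
R := \sum_{p \in \cP} \frac Kp, \qquad
F_0(x) := |\cP_x|, \qquad
F_j(x) := \sum_{p \in \cP_x} |\chi_p(x+j)-\omega_p| \quad (1 \leq j \leq H).
\]
Our assumption on $|\cP|$ gives $R \gg P^{\e/2}$. Each $F_j$ is a sum over
$p \in \cP$ of a $p$-periodic function $f_p$ which takes values in $[0,2]$ and is
supported on $K$ residue classes. Let $\mu_j$ be the sum of the means of these
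functions. Then $\mu_0=R$, while $\mu_j \leq 4\sqrt\kappa R$ for $j \geq 1$ by
\eqref{eq:Block}.

Over complete periods, $f_p$ has variance at most $4K/p$, and $f_p$ and $f_{p'}$
are uncorrelated for $p \neq p'$ by the Chinese remainder theorem. Averaging over
$1 \leq x \leq X$ instead introduces an error $O(P^2/X)$ for each of the at most
$P^2$ pairs $(p,p')$. Therefore
\[
\frac 1X \sum_{x \leq X} |F_j(x)-\mu_j|^2 \leq 4R+O(1).
\]
By Chebyshev's inequality, all but a proportion
$O\big(H/(\kappa R)\big) \leq P^{-\e/4+o(1)}$ of the $x \leq X$ satisfy
$|F_j(x)-\mu_j| \leq \sqrt\kappa R$ for every $0 \leq j \leq H$. For such $x$,
\begin{equation}\label{eq:Typical}
|\cP_x| \geq R/2 \qquad\text{and}\qquad
F_j(x) \leq 5\sqrt\kappa\, R \quad (1 \leq j \leq H).
\end{equation}

\medskip
\noindent\emph{Step 2: choosing one interval.}
Let $\nu$ be the probability measure on the primes $\ell \in (z,2z]$ with weights
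proportional to $\log \ell$. Let $\cL_x$ be the set of these primes for which
$(x,x+H]$ contains $\ell s$ for some $s \in \cS$. For fixed $\ell$, the numbers
$\ell s$ lie in $(H,X]$ and are at least $H$ apart. So $\ell \in \cL_x$ for exactly
$H|\cS| \geq X/(10y^2)$ values of $x \leq X$. The average of $\nu(\cL_x)$ is thus at
least $1/(10y^2)$, and it follows that
\begin{equation}\label{eq:Rich}
\nu(\cL_x) \geq \frac{1}{20y^2}
\end{equation}
for a proportion at least $1/(20y^2)$ of the $x \leq X$. Since $y=P^{o(1)}$, we can
fix an $x$ satisfying both \eqref{eq:Typical} and \eqref{eq:Rich}.

For each $\ell \in \cL_x$ choose $s_\ell \in \cS$ with $\ell s_\ell \in (x,x+H]$.
Write $\E'$ for the average over $\ell$ with respect to $\nu$ conditioned on
$\cL_x$. As \eqref{eq:Typical} holds for every $j$, we have
\[
\sum_{p \in \cP_x} \E' |\chi_p(\ell s_\ell)-\omega_p| \leq 5\sqrt\kappa\, R .
\]
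At most $R/4$ of these terms exceed $20\sqrt\kappa$, so at least $R/4$ do not.
Select $m := \lceil 10y \rceil$ of the corresponding primes. For each subset $U$ of
the selected primes, put
\[
\psi_U := \prod_{p \in U} \chi_p, \qquad \omega_U := \prod_{p \in U} \omega_p .
\]
All the factors have absolute value at most $1$, so the triangle inequality gives
\begin{equation}\label{eq:Products}
\E' |\psi_U(\ell s_\ell)-\omega_U| \leq 20m\sqrt\kappa \leq 1/4 .
\end{equation}

\medskip
\noindent\emph{Step 3: removing the smooth factor.}
Divide the unit circle into $\lceil y^2 \rceil$ equal arcs. Classify the $2^m$ sets
$U$ by recording, for each prime up to $y$, the arc containing the value of
$\psi_U$ there. (These values are nonzero because $y<P$.) There are at most
$\lceil y^2 \rceil^{\pi(y)} \leq e^{3y}$ classes, so some class $\cU$ has at least
$2^m e^{-3y} \geq e^{3y}$ members. Fix $U_0 \in \cU$.

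Each $s \in \cS$ is $y$-smooth and at most $P^5$, so it has at most $y$ prime
factors, counted with multiplicity. Hence
$|\psi_U(s)-\psi_{U_0}(s)| \leq 2\pi/y \leq 1/4$ for all $U \in \cU$. Together with
\eqref{eq:Products}, this shows that
\[
\operatorname{Re} \E' \big[ \psi_{U_0}(s_\ell)\, \overline{\omega_U}\,
\psi_U(\ell) \big] \geq 1/2 \qquad (U \in \cU).
\]
The first factor no longer depends on $U$. Averaging over $U$, and then using
Cauchy--Schwarz and \eqref{eq:Rich}, we obtain
\begin{equation}\label{eq:Final}
\frac 14 \leq \E' \bigg| \frac{1}{|\cU|} \sum_{U \in \cU}
\overline{\omega_U}\,\psi_U(\ell) \bigg|^2
\leq 20y^2 \bigg( \frac{1}{|\cU|} + \max_{U \neq V}
\Big| \sum_\ell \nu(\ell)\, \psi_U(\ell)\overline{\psi_V(\ell)} \Big| \bigg).
\end{equation}
If $U \neq V$ then $\psi_U\overline{\psi_V}$ is a nonprincipal character of modulus
at most $(2P)^m$. By \eqref{eq:Primes}, the maximum in \eqref{eq:Final} is
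\[
\ll z^{-1/8}(m\log P)^2 \ll y^{-7}y^{4}=y^{-3}.
\]
So the right hand side of \eqref{eq:Final} is $O(1/y)$, which is a contradiction
for large $P$.
\end{proof}

\noindent
It remains to produce the smooth numbers.

\begin{proof}[Proof of Lemma C]
Put
\[
j := \Big\lfloor \frac{\log T}{\log y} \Big\rfloor, \qquad
k := \Big\lfloor \frac{(1+c)\log T}{\log y} \Big\rfloor .
\]
Choose a prime $\ell \in (y/2,y]$ at random, with probability proportional to
$\log \ell$, and let $\varphi(t) := \E\, \ell^{it}$. Let $n$ be a product of $k$
independent copies of $\ell$. We will show that the distribution of $\log n$ is
spread out at the scale $1/T$.

By \eqref{eq:Primes}, for $y \leq |t| \leq T$ we have
$\varphi(t) \ll y^{-1}+y^{-1/8}\log^2 T$. Since $\log^2 T \leq y^{1/50}$, it follows
that $|\varphi(t)| \leq y^{-1/10}$ in this range, and so
\begin{equation}\label{eq:Sup}
|\varphi(t)|^{2(k-j)} \leq T^{-c/5+o(1)} \qquad (y \leq |t| \leq T).
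\end{equation}
Next write $\varphi(t)^j=\sum_{d \leq T} a_d d^{it}$, where $a_d \geq 0$ and
$\sum_d a_d=1$. Each prime is chosen with probability at most $3(\log y)/y$, so
\[
a_d \leq j! \Big(\frac{3\log y}{y}\Big)^j \leq \Big(\frac{3\log T}{y}\Big)^j
\leq T^{-1+c/100+o(1)}.
\]
The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} now gives
\[
\int_{-T}^T |\varphi(t)|^{2j}\,dt \ll T\sum_d a_d^2 \leq T^{c/100+o(1)} .
\]
We combine this with \eqref{eq:Sup}, and use $|\varphi(t)| \leq 1$ for
$|t| \leq y$, to see that $\int_{-T}^T |\varphi(t)|^{2k}\,dt \ll y$.

Let $n'$ be an independent copy of $n$, and put $Z := \log(n/n')$. Using the
Fej\'er kernel,
\[
\mathbb P\big(|Z| \leq 1/T\big) \ll \E \Big( \frac{\sin(TZ/2)}{TZ/2} \Big)^2
= \frac 1T \int_{-T}^T \Big(1-\frac{|t|}{T}\Big) |\varphi(t)|^{2k}\,dt
\ll \frac yT .
\]
By Cauchy--Schwarz, the values of $\log n$ therefore occupy $\gg T/y$ of the
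intervals $[i/T,(i+1)/T)$ with $i \in \Z$. Take one value from each occupied
interval, and keep only those for which $i$ has the more common parity. This gives
$\gg T/y$ integers in $((y/2)^k,y^k]$ which are $y$-smooth and whose logarithms are
at least $1/T$ apart.

This range is a union of $k$ intervals of the form $(V,2V]$. One of them contains
$\gg T/(ky)$ of our integers, and we take these to be $\cS$. As $k=o(y)$, we have
$|\cS| \geq T/y^2$ for large $T$. Distinct elements of $\cS$ differ by at least
$h := V/T$. Finally, $T^{1+c-o(1)} \leq (y/2)^k \leq V \leq T^{1+c}$, so
$1 \leq h \leq T^c$, as required.
\end{proof}

\end{document}
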